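\documentclass[12pt]{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm, mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\G}{{\mathscr G}}
\newcommand{\N}{{\mathscr N}}
\renewcommand{\O}{{\mathscr O}}
\newcommand{\GL}{{\operatorname{GL}}}
\newcommand{\U}{{\operatorname{U}}}
\newcommand{\Hom}{{\operatorname{Hom}}}
\newcommand{\id}{{\operatorname{id}}}

\title[An Oka principle for extending isomorphisms]{An Oka principle for extending isomorphisms of singular subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


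\begin{document}

\begin{abstract}
Let $X$ be a closed algebraic subvariety of $\C^n$ of dimension $k$, and let $\psi:X\to\C^n$ be an algebraic embedding.  When is $\psi$ the restriction of a holomorphic automorphism of $\C^n$?

Kaliman proved that it is so if $n$ exceeds both $2k$ and the dimension of the Zariski tangent bundle of $X$, and asked how far the second condition can be relaxed.  We give a complete answer.  If $n>2k$, then, whatever the singularities of $X$, the only obstruction is topological: $\psi$ extends if and only if its derivative along the singular locus is induced by a null-homotopic map into $\GL_n(\C)$.  The obstruction vanishes if, for each $e$, the singular points of embedding dimension $e$ form a set of dimension at most $2(n-e)$.  This bound is sharp.

In a smaller range of dimensions, the same criterion holds for biholomorphisms between tame analytic subvarieties.  In particular, a Stein manifold of dimension $k\geq 1$ has exactly one tame embedding into $\C^{2k+2}$, up to automorphisms.
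\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}  \label{s:introduction}

\noindent
A smooth compact manifold has essentially only one embedding into a Euclidean space of high enough dimension.  The corresponding fact in affine geometry is due to Kaliman \cite{Kaliman1991} and to Nori and Srinivas \cite{Srinivas}.  Let $X\subset\C^n$ be a closed algebraic subvariety of dimension $k$, with Zariski tangent bundle $TX$.  If $n>\max\{2k+1,\dim TX\}$, then every algebraic embedding $X\to\C^n$ extends to an algebraic automorphism of $\C^n$.  The condition on $\dim TX$ cannot be improved \cite{Kaliman1991}.

Holomorphic automorphisms do better.  Kaliman showed that they straighten all polynomial lines in $\C^3$ \cite{Kaliman1992}, and Feller and Stampfli showed that $n\geq 2k+1$ suffices for smooth $X$ \cite{Feller-Stampfli}.  For singular $X$, the strongest result known to us is again Kaliman's \cite{Kaliman2015}: every algebraic embedding extends to a holomorphic automorphism if
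\[ n>\max\{2k,\dim TX\}. \]
He removed the condition on $\dim TX$ for curves, and for finitely many points of embedding dimension $n$ under a local hypothesis \cite[Rem.~3.2]{Kaliman2015}.  (For curves in other flexible varieties, see \cite{Kaliman-Udumyan}.)  At the beginning of \cite[Sec.~3]{Kaliman2015} he raised the following problem, singling out the case of isolated singularities.

\smallskip\noindent
\textbf{Kaliman's problem.}  Assume that $n\geq 2k+1$.  To what extent can the restriction on $\dim TX$ be weakened?
\smallskip

In this paper, we solve the problem by proving an Oka principle.  Locally on $X$ there is never a difficulty: two embeddings of a germ into $\C^n$ differ by a local biholomorphism.  The question is whether the local extensions can be made into a global one.  Their derivatives are invertible matrices, prescribed on the tangent spaces of $X$.  Let $\Sigma$ be the singular locus of $X$.  We call an embedding $\psi:X\to\C^n$ \textit{unobstructed} if there is a null-homotopic continuous map $A:\Sigma\to\GL_n(\C)$ with
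\[ A(x)\vert T_xX=d_x\psi \qquad\text{for all } x\in\Sigma. \]
If $\psi$ extends to an automorphism $\Phi$, then it is unobstructed: take $A=d\Phi$ and recall that $\C^n$ is contractible.  Our first main result is the converse (Theorem \ref{t:algebraic}).

\begin{introtheorem}  \label{t:first-main}
Let $X$ be a closed algebraic subvariety of $\C^n$ of dimension $k\geq 1$, where $n\geq 2k+1$.  An algebraic embedding $X\to\C^n$ extends to a holomorphic automorphism of $\C^n$ if and only if it is unobstructed.
\end{introtheorem}

The singularities of $X$ are arbitrary, and $X$ need not be irreducible.  Let $\Sigma_e$ be the set of $x\in\Sigma$ with $\dim T_xX=e$.  In the range $n\geq 2k+1$, Kaliman's condition $\dim TX<n$ says that $\dim\Sigma_e\leq n-e-1$ for all $e$.  Our second main result gives the optimal condition of this kind (Corollary \ref{c:numerical} and Examples \ref{e:winding} and \ref{e:spinor}).

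\begin{introtheorem}  \label{t:second-main}
Let $X$ be as in Theorem \ref{t:first-main}.  If
\[ \dim\Sigma_e\leq 2(n-e) \qquad\text{for all } e, \]
then every algebraic embedding $X\to\C^n$ extends to a holomorphic automorphism of $\C^n$.  In particular, this holds if $X$ has isolated singularities.  For each value of $n-e$, the bound cannot be raised.
\end{introtheorem}

Our method is not confined to algebraic varieties.  Some growth condition is needed, since there are discrete sets and embedded lines that no automorphism straightens (\cite{Rosay-Rudin}, \cite{FGR}).  By analogy with the notion of Rosay and Rudin for discrete sets, we call a holomorphic embedding of a $k$-dimensional space into $\C^n$ \textit{tame} if, after composition with an automorphism, its first $k+1$ components form a proper map.  A subvariety is tame if its inclusion is.  Algebraic subvarieties of positive codimension are tame.  Our third main result is the following (Theorem \ref{t:tame} and Corollary \ref{c:manifolds}).

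\begin{introtheorem}  \label{t:third-main}
Let $X$ be a tame closed analytic subvariety of $\C^n$ of dimension $k\geq 1$.  Let $s$ be the dimension of its singular locus, with $s=0$ if $X$ is smooth.  If $n\geq 2k+2+s$, then a tame embedding $X\to\C^n$ extends to a holomorphic automorphism of $\C^n$ if and only if it is unobstructed.
\end{introtheorem}

Thus, in this range, transcendental isomorphisms between algebraic subvarieties extend under the same condition as algebraic ones.  We do not claim that the range in Theorem \ref{t:third-main} is optimal, and we say nothing about $n\leq 2k$.

The proof resembles in outline that of the Oka principle for equivariant isomorphisms of Kutzschebauch, L\'arusson, and Schwarz \cite{KLS}.  They compare two spaces that are locally isomorphic over a common quotient.  The sheaf of isomorphisms is too singular for Grauert's theorem to apply.  So they replace isomorphisms by maps into a Lie group, bring a non-holomorphic isomorphism into that form one stratum at a time, and finish with an Oka principle for genuine bundles.  We compare two embeddings that lie over a common finite map $X\to\C^m$.  Here the sheaf of fibre-preserving automorphisms that match them is singular and has infinite-dimensional stalks.  We replace its sections by matrix-valued maps on $\Sigma$ and make these holomorphic one stratum at a time, using Forstneri\v c's Oka principle for stratified bundles (Theorem \ref{t:completions}).  This yields an isotopy of embeddings.  We then show that an isotopy over a finite map is realised exactly by an automorphism (Theorem \ref{t:isotopy}).

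Several ideas are borrowed.  Exchanging the components of two embeddings one at a time is the device of \cite{Kaliman1991} and \cite{Srinivas}.  The induction in Theorem \ref{t:completions} is modelled on the elimination of singularities in the embedding theorems of Eliashberg and Gromov \cite{Eliashberg-Gromov} and Sch\"urmann \cite{Schurmann}.  When the finite map is a trivial covering, Theorem \ref{t:isotopy} is essentially due to Kutzschebauch and Ramos-Peon \cite{KRP}; for us it is essential that the points of a fibre may collide.  We obtain convergence by a back-and-forth argument of the kind familiar from Effros's theorem \cite{Effros}.


\section{Finite maps and general position}  \label{s:background}

\noindent
We first fix our conventions.  Complex spaces are reduced.  Throughout, $X$ is a closed analytic subvariety of $\C^n$ of dimension $k\geq 1$, with inclusion $\iota$ and singular locus $\Sigma$.  We write $s=\dim\Sigma$ if $\Sigma\neq\varnothing$ and $s=0$ otherwise, so $s<k$.  The space $\Sigma$ has a triangulation of dimension at most $2s$.  Zariski tangent spaces $T_xX$ are viewed as subspaces of $\C^n$.

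An \textit{embedding} is a proper injective holomorphic map whose derivative is injective on every $T_xX$.  Two embeddings into the same affine space are \textit{equivalent} if they differ by a holomorphic automorphism of it.  Being unobstructed is unaffected if we move $X$, or the image of $\psi$, by an automorphism.  We write $(B;B')$ for the matrix obtained by placing the rows of $B$ above those of $B'$.

\begin{lemma}  \label{l:smooth}
If $\psi$ is unobstructed, then $A$ may be chosen to be the restriction of a smooth matrix-valued function on $\C^n$.
\end{lemma}

\begin{proof}
Let $x\in\Sigma$.  A linear form annihilating $T_xX$ is the derivative at $x$ of an entire function vanishing on $X$.  Hence $\psi$ has an entire extension $\Psi_x$ with $d_x\Psi_x=A(x)$.  For $y\in\Sigma$ near $x$, we have $\lVert d_y\Psi_x-A(y)\rVert<\lVert A(y)^{-1}\rVert^{-1}$.  Patch the maps $d\Psi_x$ with a smooth partition of unity.  The result restricts to $d_y\psi$ on $T_yX$ for $y\in\Sigma$, and the segment joining it to $A(y)$ consists of invertible matrices.
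\end{proof}

Let $h:X\to\C^m$ be a finite map, that is, a proper holomorphic map with finite fibres.  Since $X$ is Stein, every proper holomorphic map is finite.  We measure how far $h$ is from being an embedding by the complex spaces
\begin{align*}
D(h)&=\{(x,y)\in X\times X: x\neq y,\ h(x)=h(y)\}, \\
P(h)&=\{(x,\ell): x\in X\setminus\Sigma,\ \ell \text{ is a line in } \ker d_xh\}.
\end{align*}
Let $\delta(h)$ be the larger of their dimensions, with $\delta(h)=-1$ if both are empty.

\begin{lemma}  \label{l:delta}
Let $h:X\to\C^m$ be finite.
\begin{enumerate}
\item  We have $\delta(h)\leq k$.
\item  Let $v\in\O(X)$ and let $\phi:X\to\C^n$ be an embedding.  For almost every linear form $\lambda$ on $\C^n$,
\[ \delta(h,v+\lambda\phi)\leq\max\{\delta(h)-1,-1\}. \]
\end{enumerate}
\end{lemma}

\begin{proof}
The projection $D(h)\to X$ has finite fibres, so $\dim D(h)\leq k$.  Stratify $X\setminus\Sigma$ by manifolds $S$ on which $h$ is an immersion and $\ker dh$ has constant dimension $i$.  Then $\dim S+i\leq k$, so $\dim P(h)\leq k-1$.  This proves (1).

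Choose a point in each of the countably many irreducible components of $D(h)$ and $P(h)$.  As $\phi$ is an embedding, each of these points survives in $D(h,v+\lambda\phi)$ or $P(h,v+\lambda\phi)$ only for $\lambda$ in an affine hyperplane.  This proves (2).
\end{proof}

\begin{lemma}  \label{l:rows}
Let $A$, $B$, and $\beta$ be smooth matrix-valued functions on $\C^n$ of sizes $n\times n$, $m\times n$, and $1\times n$.  Suppose that on $\Sigma$, $A$ is invertible and $B$ has rank $m$.  If $n-m>s$, then for almost every linear form $\lambda$, the matrix $(B;\beta+\lambda A)$ has rank $m+1$ at every point of $\Sigma$.
\end{lemma}

\begin{proof}
The exceptional $\lambda$ form the image of the map $\Sigma\times\C^m\to\C^n$, $(x,\mu)\mapsto(\mu B(x)-\beta(x))A(x)^{-1}$.  The source is a countable union of manifolds of real dimension at most $2s+2m<2n$, and the map is smooth on each of them.
\end{proof}

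We will use the following standard facts from topology.  For $0\leq r\leq n$, the Stiefel manifold $\U(n)/\U(r)$ is $2r$-connected and simple.  The space of injective linear maps $\C^{n-r}\to\C^n$ is homotopy equivalent to it, and so is the space of surjective linear maps $\C^n\to\C^{n-r}$.  Equivalently, the pair $(\GL_n(\C),\GL_r(\C))$ is $2r$-connected.


\section{Two examples}  \label{s:examples}

\noindent
The examples in this section show that the obstruction is real.  They prove the last statement of Theorem \ref{t:second-main}: for each $r\geq 0$, we find $X$ with $\Sigma=\Sigma_{n-r}$ of dimension $2r+1$ and an algebraic embedding of $X$ that does not extend.  Let $C_N$ denote the union of the coordinate axes in $\C^N$, $N\geq 2$.  Its only singular point is $0$, and $T_0C_N=\C^N$.

\begin{example}  \label{e:winding}
Let $r=0$ and $n\geq 5$.  The map
\[ (w,v)\mapsto(w,\ w^{-1}+v_1,\ v_1+v_2,\ v_3,\ldots,v_{n-1}) \]
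is an isomorphism from $\C^*\times\C^{n-1}$ onto an open subset of $\C^n$.  Its restriction to $\C^*\times C_{n-1}$ is proper: since at most one $v_i$ is nonzero, the last $n-2$ components bound $v$, and then the first two bound $w$ and $w^{-1}$.  The image is therefore a closed surface $X$, with $\Sigma\cong\C^*$ and $T_xX=\C^n$ along $\Sigma$.

Let $\psi$ be the automorphism of $X$ that multiplies $v_{n-1}$ by $w$.  Along $\Sigma$, the only candidate for $A$ is $d\psi$, and its determinant is $w$.  So $A$ is not null-homotopic, and $\psi$ does not extend.
\end{example}

\begin{example}  \label{e:spinor}
Let $r\geq 1$.  The quadric $W=\{(x,y)\in\C^{r+1}\times\C^{r+1}:\sum x_iy_i=1\}$ contains the sphere $S^{2r+1}=W\cap\{y=\bar x\}$.  Clifford multiplication between the half-spin representations gives a polynomial map $S:W\to\GL_{2^r}(\C)$, whose restriction to the sphere generates $\pi_{2r+1}(\GL_{2^r}(\C))\cong\Z$ \cite{ABS}.  Take $N\geq 2^r+r+4$ and view $S$ as a map into $\GL_N(\C)$.  Put
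\[ X=W\times C_N\times\{0\}\subset\C^{2r+2}\times\C^N\times\C^{r-1}=\C^n. \]
Then $k=2r+2$ and $n\geq 2k+1$.  The singular locus is a copy of $W$, and along it $\dim T_xX=n-r$.  Define $\psi(w,v,0)=(w,S(w)v,0)$.

The bundle $TX$ is trivial over the sphere, since $\pi_{2r}(\U(n-r))=0$.  Hence $d\iota$ and $d\psi$ define elements of $\pi_{2r+1}(\U(n)/\U(r))$.  As $d\psi=\operatorname{diag}(I,S,I)\,d\iota$, their difference is the image of a generator of $\pi_{2r+1}(\U(n))$.  This image is nonzero because $\pi_{2r+1}(\U(r))$ is finite.  If $\psi$ were unobstructed, the two elements would be equal.  So $\psi$ does not extend.
\end{example}


\section{Isotopies over a finite map}  \label{s:isotopies}

\noindent
Let $h:X\to\C^m$ be finite.  We call a holomorphic map $g:X\to\C^q$ a \textit{completion} of $h$ if $(h,g)$ is an embedding.  An \textit{isotopy} is a holomorphic map $g:\C\times X\to\C^q$ such that $g_t=g(t,\cdot)$ is a completion for all $t\in[0,1]$.  If $g_t$ is an isotopy, so is its reverse $g_{1-t}$.

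Let $\G$ be the group of holomorphic automorphisms of $\C^m\times\C^q$ that fix the first $m$ coordinates.  With the compact-open topology, $\G$ is a completely metrisable topological group.  It acts on completions by $(h,\Phi\cdot g)=\Phi\circ(h,g)$.

\begin{theorem}  \label{t:isotopy}
Let $q\geq 2$.  If $g$ is an isotopy, then there is $\Phi\in\G$ with $\Phi\cdot g_0=g_1$.
\end{theorem}

The remainder of this section contains the proof.  We need the Anders\'en-Lempert theorem with parameters in the following form (\cite{Andersen-Lempert}, \cite{Kutzschebauch}; see also the proof of \cite[Thm.~3.1]{Forstneric-Larusson}).

\begin{lemma}  \label{l:AL}
Let $\Omega\subset\C^l$ be open and convex, and let $q\geq 2$.  Let $Y_\tau$, $\tau\in[0,1]$, be a continuous family of holomorphic vector fields on $\Omega\times\C^q$, tangent to the second factor, whose flow is defined up to time $1$ on a compact set $C$.  Then the time-$1$ map is a uniform limit on $C$ of automorphisms of $\C^l\times\C^q$ that fix the first $l$ coordinates.  If $Y_\tau$ is the first coordinate times another such family, then the automorphisms may be taken to be the identity where that coordinate vanishes.
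\end{lemma}

We recall the reason.  One approximates $Y_\tau$ by polynomial fields that are piecewise constant in $\tau$, keeping the factor if there is one.  Every monomial field on $\C^q$ is a finite sum of complete fields, and these remain complete when multiplied by polynomials on $\C^l$.  Finally, the flow of a sum is a limit of compositions of flows of the summands.

The next lemma says that an isotopy which is nearly constant on a given compact set can be made nearly constant on any compact set, at the cost of a small automorphism.

\begin{lemma}  \label{l:step}
Let $q\geq 2$, let $e$ be a completion, and let $\N$ be a neighbourhood of the identity in $\G$.  There are a compact set $K\subset X$ and $\epsilon>0$ with the following property.  Let $g$ be an isotopy with
\begin{equation}  \label{e:small}
\lvert g_t-e\rvert<\epsilon \quad\text{on } K \text{ for all } t\in[0,1].
\end{equation}
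Then for every compact set $K'\subset X$ and $\eta>0$, there is a holomorphic family $\Xi_t\in\G$, $t\in\C$, with $\Xi_0=\id$, $\Xi_1\in\N$, and
\[ \lvert\Xi_t\cdot g_t-g_0\rvert<\eta \quad\text{on } K' \text{ for all } t\in[0,1]. \]
If $\N=\G$, then \eqref{e:small} is not needed.
\end{lemma}

\begin{proof}
Let $U_j\subset\C^m$ and $B_j\subset\C^q$ be the open balls about $0$ of radii $\rho+j$ and $R+j$.  Choose $\rho$ and $R$ so large that $\N$ contains every element of $\G$ close enough to the identity on $L=\overline U_0\times\overline B_0$, and that $\lvert e\rvert<R$ on $K=h^{-1}(\overline U_3)$.

There is a bounded linear operator $\mathscr E$ from bounded holomorphic functions on $h^{-1}(U_3)$ to bounded holomorphic functions on $U_2\times B_4$, such that $(\mathscr Eu)\circ(h,e)=u$ on $h^{-1}(U_2)$.  Indeed, by Cartan's extension theorem and the open mapping theorem, $u$ extends with a bound to a slightly larger product of balls, and we take the extension of least $L^2$ norm there.

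Assume \eqref{e:small}.  The same inequality holds for $t$ in a convex open neighbourhood $T$ of $[0,1]$ in $\C$.  Let
\[ Q_t(b,w)=\big(b,\ w+\mathscr E(g_t-e)(b,w)\big), \qquad t\in T. \]
Then $Q_t\circ(h,e)=(h,g_t)$ over $U_2$.  If $\epsilon$ is small, independently of $g$, then $Q_t$ is injective on $U_2\times B_3$, and the image of this set contains $U_2\times B_2$.  Thus $W_t=\dot Q_t\circ Q_t^{-1}$ is a holomorphic vector field on $U_2\times B_2$, tangent to the second factor and holomorphic in $t$, with $W_t\circ(h,g_t)=\dot g_t$ over $U_2$.  Its flow from time $1$ back to time $t$ is $Q_t\circ Q_1^{-1}$.  We choose $\epsilon$ so small that this flow keeps $L$ inside $\overline U_0\times B_1$, and that every element of $\G$ close enough to $Q_0\circ Q_1^{-1}$ on $L$ lies in $\N$.

Now let $K'$ and $\eta$ be given.  Take a ball $U\supset U_3$ containing $h(K')$.  Since $h$ is proper, after shrinking $T$, the map
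\[ E:T\times h^{-1}(U)\to T\times U\times\C^q, \qquad (t,x)\mapsto(t,h(x),g_t(x)), \]
is an embedding.  By Cartan's extension theorem, there is a holomorphic map $V:T\times U\times\C^q\to\C^q$ with $V\circ E=\dot g$.  On $T\times U_2\times B_2$, the difference $V-W$ vanishes on the image of $E$.  By the Oka-Weil theorem for the ideal sheaf of this image, we may modify $V$, keeping $V\circ E=\dot g$, so that it is as close as we wish to $W$ on $[0,1]\times\overline U_0\times\overline B_1$.

Consider the vector fields
\[ Y_\tau(t,b,w)=-t\,V((1-\tau)t,b,w), \qquad \tau\in[0,1], \]
on $T\times U\times\C^q$, tangent to the last factor.  For fixed $t$, their time-$1$ map is the flow of $V$ from time $t$ back to time $0$.  For $t\in[0,1]$ and $x\in K'$, it is defined at $E(t,x)$ and takes $g_t(x)$ to $g_0(x)$.  For $t=1$, it is defined on $L$ and close to $Q_0\circ Q_1^{-1}$ there.  We obtain $\Xi_t$ by applying Lemma \ref{l:AL}, with parameters $(t,b)$, to the compact set $E([0,1]\times K')\cup(\{1\}\times L)$.

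If $\N=\G$, we omit everything that concerns $L$ and $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:isotopy}]
Fix a complete metric $d$ on $\G$ and an exhaustion of $X$ by compact sets $K_j$.  Let $a_j=g_0$ for even $j$ and $a_j=g_1$ for odd $j$.  We construct $\Phi_j\in\G$, $j\geq 0$, starting from $\Phi_0=\Phi_1=\id$.  We write $e_j=\Phi_j\cdot a_j$, $\N_0=\G$, and
\[ \N_j=\{\Xi\in\G: d(\Xi\Phi_j,\Phi_j)<2^{-j}\}, \qquad j\geq 1. \]

Suppose that we have $\Phi_0,\ldots,\Phi_{j+1}$ and an isotopy $\gamma$ with $\gamma_0=e_{j+1}$ and $\gamma_1=e_j$, to which Lemma \ref{l:step} applies with the data $(e_j,\N_j)$.  For $j=0$, the reverse of $g$ will do.  The data $(e_{j+1},\N_{j+1})$ are already known, so the lemma associates to them a compact set $K$ and a number $\epsilon$.  Apply the lemma to $\gamma$ with $K'=K\cup K_j$ and $\eta=\min\{\epsilon,2^{-j}\}$, and set $\Phi_{j+2}=\Xi_1\Phi_j$.  Then $\Xi_t\cdot\gamma_t$ is an isotopy from $e_{j+1}$ to $e_{j+2}$ that stays within $\eta$ of $e_{j+1}$ on $K'$.  Its reverse is what we need for the next step.

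We have $d(\Phi_{j+2},\Phi_j)<2^{-j}$ for $j\geq 1$, so $\Phi_{2j}$ and $\Phi_{2j+1}$ converge in $\G$, say to $\Phi'$ and $\Phi''$.  Also, $\lvert e_{j+2}-e_{j+1}\rvert<2^{-j}$ on $K_j$.  Hence $\Phi'\cdot g_0=\Phi''\cdot g_1$.
\end{proof}


\section{Formal completions}  \label{s:completions}

\noindent
As before, $h:X\to\C^m$ is a finite map.  A \textit{formal completion} of $h$ of rank $p$ is a continuous map $\omega:\Sigma\to\Hom(\C^n,\C^p)$ such that $\omega(x)$ is injective on $\ker d_xh\subset T_xX$ for all $x\in\Sigma$.  This is an open condition on the pair $(x,\omega(x))$.  Homotopies of formal completions are understood to consist of formal completions.  Two formal completions that agree on each $\ker d_xh$ are linearly homotopic.  Hence a completion $g$ determines a homotopy class of formal completions, denoted $dg$, represented by the derivative of any entire extension of $g$.

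\begin{theorem}  \label{t:completions}
Let $h:X\to\C^m$ be finite and let $p>\delta(h)$.
\begin{enumerate}
\item  Every formal completion of rank $p$ is homotopic to $dg$ for some completion $g:X\to\C^p$.
\item  Two completions $g_0,g_1:X\to\C^p$ with $dg_0$ and $dg_1$ homotopic are joined by an isotopy.
\end{enumerate}
\end{theorem}

Our tool is the following theorem of Forstneri\v c \cite[Thm.~1.4]{Forstneric2010}.  Let $Z\to Y$ be a holomorphic submersion onto a Stein space.  Suppose that $Y$ has a finite stratification such that over each connected stratum, $Z$ is a holomorphic fibre bundle whose fibre is an Oka manifold.  Then every continuous section is homotopic to a holomorphic section.  Complex homogeneous manifolds are Oka, and these are the only fibres that we will meet.

\begin{proof}
We prove the two parts together.  In case (1), let $\Lambda$ be a point, $\tau=1$, and $G=0$, and let $\omega$ be the given formal completion.  In case (2), let $\Lambda=\C$, $\tau(t)=t(1-t)$, and $G=(1-t)G_0+tG_1$, where $G_i$ is an entire extension of $g_i$.  Composing the given homotopy with a retraction $\C\to[0,1]$, we obtain a continuous family $\omega$ of formal completions, parametrised by $\Lambda$, that equals $dG$ where $\tau=0$.  Here and below, $G$ is an entire map $\Lambda\times\C^n\to\C^p$, and $d$ is the derivative in the directions of $\C^n$.

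We will change $G$ only by multiples of $\tau$, and $\omega$ only by homotopies that are fixed where $\tau=0$.  ``For most $t$'' means for the only point of $\Lambda$ in case (1), and for all $t$ outside a countable subset of $\C\setminus\{0,1\}$ in case (2).

\smallskip\noindent
\textit{Step 1: general position.}  Let $S\subset X$ be a closed subvariety, and let $a_1,\ldots,a_M$ be entire functions with common zero set $S$.  For affine maps $L_\mu:\C^n\to\C^p$, consider
\[ G^L=G+\tau\sum_\mu a_\mu^2L_\mu. \]
It has the same $1$-jet as $G$ along $\Lambda\times S$.  We claim that for almost every $L$ and most $t$, the map $G^L_t$ separates all pairs in $D(h)$ outside $S\times S$, and its derivative is nonzero on all lines in $P(h)$ based outside $S$.

Fix such a pair or line, and fix $t$ with $\tau(t)\neq 0$.  Then $G_t^L(x)-G_t^L(y)$, or the derivative of $G_t^L$ along a vector spanning the line, is a surjective affine function of $L$ with values in $\C^p$.  So failure occurs in codimension $p$ in the space of triples consisting of $L$, $t$, and a pair or line.  For almost every $L$, the set where it occurs thus has dimension at most $\dim\Lambda+\delta(h)-p<\dim\Lambda$.  It is empty in case (1) and countable in case (2).  Where $\tau=0$, there is no failure by hypothesis.  This proves the claim.

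\smallskip\noindent
\textit{Step 2: the strata.}  There are closed subvarieties
\[ \varnothing=S_0\subset S_1\subset\cdots\subset S_r=\Sigma \]
such that $S_j\setminus S_{j-1}$ is a manifold on which $h$ is an immersion and $\dim\ker d_xh$ is locally constant.  (The kernel is still taken in $T_xX$.)  Indeed, since $h$ is finite, these conditions hold on any closed subvariety outside a nowhere dense closed subvariety, and we work downwards from $\Sigma$.

We will arrange, by induction on $j$, that
\begin{itemize}
\item[(a)$_j$]  $(h,G_t)$ is injective on $S_j$ for most $t$, and
\item[(b)$_j$]  $\omega=dG$ on $\Lambda\times S_j$.
\end{itemize}
Assume this for $j-1$.  By Step 1 with $S=S_{j-1}$, we may assume (a)$_j$ as well.  Let $a_\mu$ be as in Step 1.  Choose finitely many entire functions $b_\nu$ vanishing on $S_j$, whose derivatives cut out $T_xS_j$ at every $x\in S_j\setminus S_{j-1}$.  They exist by Cartan's Theorem A and induction on the dimension of the set where the condition fails.  We will replace $G$ by
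\begin{equation}  \label{e:correction}
G+\tau\sum_{\mu,\nu}c_{\mu\nu}a_\mu b_\nu,
\end{equation}
where the $c_{\mu\nu}:\Lambda\times\C^n\to\C^p$ are entire.  This does not affect (a)$_j$.  On $Y=\Lambda\times S_j$, the derivative of \eqref{e:correction} is
\[ \omega_c=dG+\tau\sum_{\mu,\nu}c_{\mu\nu}a_\mu\,db_\nu, \]
which involves only the values of $c=(c_{\mu\nu})$ on $Y$.

\smallskip\noindent
\textit{Step 3: the Oka principle.}  Let $Z$ be the set of points $(t,x,c)$, with $(t,x)\in Y$ and $c$ a tuple of vectors in $\C^p$, for which $\omega_c(t,x)$ is injective on $\ker d_xh$.  It is open in a trivial vector bundle over $Y$.  Let $Y'\subset Y$ be the subvariety where $x\in S_{j-1}$ or $\tau(t)=0$.  On $Y'$ we have $\omega_c=dG=\omega$ for every $c$, so $Z$ is the whole trivial bundle over $Y'$.

Over each connected component of $Y\setminus Y'$, the spaces $\ker d_xh$ form a holomorphic vector bundle $\mathscr K$.  As $h$ is an immersion on $S_j\setminus S_{j-1}$, we have $\mathscr K_x\cap T_xS_j=0$, so the $db_\nu$ span $\mathscr K^*$.  Therefore
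\begin{equation}  \label{e:surjection}
c\mapsto\omega_c\vert\mathscr K
\end{equation}
is a fibrewise affine surjection onto $\Hom(\mathscr K,\C^p)$.  The injective maps form a homogeneous manifold in each fibre of $\Hom(\mathscr K,\C^p)$, and they exist because $\omega$ provides one.  So $Z$ is a holomorphic fibre bundle over the component, and its fibre is the product of a homogeneous manifold and an affine space.  Thus Forstneri\v c's theorem applies to $Z\to Y$.

Since $\omega=dG$ on $Y'$, a linear homotopy supported near $Y'$ makes $\omega=dG$ on a neighbourhood of $Y'$ in $Y$.  At each point of $Y\setminus Y'$, let $c$ be the vector of least norm that \eqref{e:surjection} takes to $\omega\vert\mathscr K$.  Then $c$ vanishes near $Y'$ and extends by zero to a continuous section of $Z$.  Moreover, $\omega_c$ is linearly homotopic to $\omega$ over $Y$.  Deform $c$ to a holomorphic section, extend it to an entire map, and replace $G$ by \eqref{e:correction}.

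We now have a homotopy over $Y$ from the original $\omega$ to $dG$, fixed on $Y'$.  Extend it to be constant where $\tau=0$, and then to $\Lambda\times\Sigma$ by Tietze's theorem, starting at $\omega$.  By openness, the extension consists of formal completions over a neighbourhood of the closed set where it was prescribed.  Cutting off the homotopy parameter outside a smaller neighbourhood gives a homotopy of formal completions over $\Lambda\times\Sigma$.  This achieves (b)$_j$.

\smallskip\noindent
\textit{Step 4: conclusion.}  When $j=r$, the map $(h,G_t)$ is an immersion at all points of $\Sigma$ for all $t$, and is injective on $\Sigma$ for most $t$.  Apply Step 1 once more with $S=\Sigma$.  Then $(h,G_t)$ is an injective immersion on $X$ for most $t$, and it is proper because $h$ is.  This proves (1).

In case (2), the arcs $t\mapsto t+i\kappa t(1-t)$, $t\in[0,1]$, for different real $\kappa$, meet only at $0$ and $1$.  One of them avoids the countable exceptional set.  Substituting its parametrisation into $G$ gives the isotopy.
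\end{proof}

We now put Theorems \ref{t:isotopy} and \ref{t:completions} in the form in which they will be used.  A \textit{framing} of a finite map $h:X\to\C^m$ is a continuous map $B$ from $\Sigma$ to the $m\times n$ matrices of rank $m$, with $B(x)\vert T_xX=d_xh$.  If $(B;\omega)$ takes values in $\GL_n(\C)$, then $\omega$ is a formal completion of $h$.  We call an embedding $(h,g):X\to\C^n$ \textit{adapted} to $(h,B)$ if $dg$ is homotopic to some $\omega$ for which $(B;\omega)$ is a null-homotopic map $\Sigma\to\GL_n(\C)$.

\begin{corollary}  \label{c:adapted}
Let $B$ be a framing of a finite map $h:X\to\C^m$.
\begin{enumerate}
\item  If $n-m>\delta(h)$ and $n-m\geq s$, then there is an embedding adapted to $(h,B)$.
\item  If $n-m>k$, then all embeddings adapted to $(h,B)$ are equivalent.
\end{enumerate}
\end{corollary}

\begin{proof}
The space of $m\times n$ matrices of rank $m$ is $2(n-m)$-connected, and $\Sigma$ has real dimension at most $2s$.  So in (1), $B$ is null-homotopic.  Lifting a null-homotopy through the fibration that takes an invertible matrix to its first $m$ rows, we get a null-homotopic map $(B;\omega):\Sigma\to\GL_n(\C)$.  Now apply Theorem \ref{t:completions} (1).

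For (2), let $(B;\omega_0)$ and $(B;\omega_1)$ be null-homotopic.  Then $(B;\omega_1)=C\,(B;\omega_0)$, where $C$ maps $\Sigma$ into the group $H$ of invertible matrices whose first $m$ rows are those of the identity.  The map $C$ is null-homotopic in $\GL_n(\C)$.  The group $H$ deformation retracts onto $\GL_{n-m}(\C)$, so the pair $(\GL_n(\C),H)$ is $2(n-m)$-connected.  Since $2s+1\leq 2(n-m)$, $C$ is null-homotopic in $H$.  Hence $\omega_0$ and $\omega_1$ are homotopic formal completions.  By Lemma \ref{l:delta}, $n-m>\delta(h)$, and clearly $n-m\geq 2$.  So Theorem \ref{t:completions} (2) and Theorem \ref{t:isotopy} apply.
\end{proof}

\begin{remark}  \label{r:forget}
Suppose that $h=(f,u)$, where $f$ is itself finite, and write $B=(B_f;B_u)$ accordingly.  An embedding $(f,u,g)$ adapted to $(h,B)$ is also adapted to $(f,B_f)$.  Indeed, a homotopy $\omega_t$ of formal completions of $h$ gives a homotopy $(B_u;\omega_t)$ of formal completions of $f$.  Since $\GL_n(\C)$ is connected, we may also permute the components of $h$, together with the rows of $B$.
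\end{remark}


\section{Algebraic varieties}  \label{s:algebraic}

\noindent
In this section, $X$ is algebraic.

\begin{theorem}  \label{t:algebraic}
If $n\geq 2k+1$, then an algebraic embedding $\psi:X\to\C^n$ is equivalent to $\iota$ if and only if it is unobstructed.
\end{theorem}

\begin{proof}
Necessity was noted in the introduction.  Let $\psi$ be unobstructed, and take $A$ as in Lemma \ref{l:smooth}.  For linear forms $\lambda_1,\ldots,\lambda_k,\lambda_1',\ldots,\lambda_k'$ on $\C^n$, put
\begin{align*}
f_j&=(\lambda_1'\psi,\ldots,\lambda_j'\psi,\lambda_{j+1}\iota,\ldots,\lambda_k\iota):X\to\C^k, && 0\leq j\leq k, \\
F_j&=(\lambda_1'\psi,\ldots,\lambda_j'\psi,\lambda_j\iota,\ldots,\lambda_k\iota):X\to\C^{k+1}, && 1\leq j\leq k.
\end{align*}
Each of $f_{j-1}$ and $f_j$ is obtained from $F_j$ by omitting one component.  To the component $\lambda_i\iota$ we associate the row $\lambda_i$, and to $\lambda_i'\psi$ the row $\lambda_i'A$.  We claim that the forms can be chosen so that for all $j$,
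\begin{itemize}
\item[(i)]  $f_j$ is finite,
\item[(ii)]  $\delta(F_j)\leq k-1$, and
\item[(iii)]  the rows associated to $F_j$ are linearly independent at each point of $\Sigma$, and so form a framing of $F_j$.
\end{itemize}

Let $\overline X$ be the closure of $(\iota,\psi)(X)$ in $\PP^n\times\PP^n$.  Since $\iota$ and $\psi$ are both proper, the boundary $\overline X\setminus X$ lies in the product of the hyperplanes at infinity.  Its dimension is less than $k$.  The linear forms on either factor make up a linear system without base points on the boundary.  So, for forms in a nonempty Zariski-open set, the $k$ forms that define $f_j$ have no common zero there.  Then $f_j$ is proper: a sequence leaving every compact subset of $X$ has a subsequence converging to a boundary point, and along it a form that is nonzero at this point tends to infinity.

Fix a product of open balls inside the set where (i) holds for all $j$.  Choose linearly independent $\lambda_1,\ldots,\lambda_k$ in their balls, and then choose $\lambda_1',\ldots,\lambda_k'$ in turn.  Up to order, $F_j=(f_{j-1},\lambda_j'\psi)$.  So (ii) holds for almost every $\lambda_j'$ by Lemma \ref{l:delta}, and so does (iii) by Lemma \ref{l:rows}, since $n-k>s$.  This proves the claim.  We may also assume that the $\lambda_j'$ are linearly independent.

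We have $n-(k+1)\geq k>\max\{\delta(F_j),s\}$.  By Corollary \ref{c:adapted} (1), there is an embedding $E_j:X\to\C^n$ adapted to $F_j$ with its framing, for $1\leq j\leq k$.  Let $M$ and $M'$ be constant invertible matrices whose first $k$ rows are the $\lambda_i$ and the $\lambda_i'$, respectively.  Then $E_0=M\iota$ is adapted to $f_0$, as the constant map $M$ shows.  Likewise, $E_{k+1}=M'\psi$ is adapted to $f_k$, as the null-homotopic map $M'A$ shows.

By Remark \ref{r:forget}, for $0\leq j\leq k$, both $E_j$ and $E_{j+1}$ are adapted to $f_j$ with its framing, after permuting their components.  Since $n-k>k$, they are equivalent by Corollary \ref{c:adapted} (2).  Hence $\iota$ is equivalent to $\psi$.
\end{proof}

Next we give conditions for the obstruction to vanish.  The following lemma lets us replace invertible matrices by injective ones.

\begin{lemma}  \label{l:lifting}
Let $J$ be the derivative of an entire extension of $\psi$.  Suppose that there is a homotopy $M_t$ of continuous maps from $\Sigma$ to the $n\times n$ matrices, with $M_0=I$ and $M_1=J$, such that $M_t(x)$ is always injective on $T_xX$.  Then $\psi$ is unobstructed.
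\end{lemma}

\begin{proof}
The condition on $M_t$ is open.  Using a partition of unity on $\Sigma$, we may therefore assume that $\dot M_t$ exists and is continuous on $[0,1]\times\Sigma$.  Let $H$ be the Jacobian matrix of a set of generators of the ideal of $X$, so that $T_xX=\ker H(x)$.  The matrix $(M_t;H)$ has rank $n$, so there are continuous matrix-valued maps $U_t$ and $V_t$ with $U_tM_t+V_tH=I$.  Define $A_t:\Sigma\to\GL_n(\C)$ by
\[ \dot A_t=\dot M_tU_tA_t, \qquad A_0=I. \]
On $T_xX$ we have $U_tM_t=I$, so $M_t\vert T_xX$ and $A_t\vert T_xX$ solve the same linear initial value problem.  Hence they are equal, and we take $A=A_1$.
\end{proof}

\begin{corollary}  \label{c:numerical}
Let $n\geq 2k+1$ and let $\psi:X\to\C^n$ be an algebraic embedding.
\begin{enumerate}
\item  If $\dim\Sigma_e\leq 2(n-e)$ for all $e$, then $\psi$ extends to a holomorphic automorphism of $\C^n$.
\item  If $s\leq 2$, for example if $k\leq 3$, then $\psi$ extends if and only if the function $\det d\psi$ has a continuous logarithm on $\Sigma_n$.
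\end{enumerate}
\end{corollary}

\begin{proof}
Let $T_e=\Sigma_e\cup\cdots\cup\Sigma_n$, a closed algebraic subset of $\Sigma$.  An affine variety of dimension $d$ has the homotopy type of a CW complex of dimension at most $d$ \cite{Hamm}.  By excision, we may replace the pair $(T_e,T_{e+1})$ by the closure of $\Sigma_e$ and its boundary, which has smaller dimension.  The exact sequence of this pair gives
\begin{equation}  \label{e:vanishing}
H^i(T_e,T_{e+1};\Gamma)=0 \qquad\text{for } i>\dim\Sigma_e
\end{equation}
and every abelian group $\Gamma$.

We construct the homotopy in Lemma \ref{l:lifting} over $T_e$ by descending induction on $e$.  Suppose that we have it over $T_{e+1}$.  By openness, it extends, with the correct ends, over a closed regular neighbourhood of $T_{e+1}$ in $T_e$.  Over $\Sigma_e$, the tangent spaces form a vector bundle.  The matrices that are injective on them form a fibre bundle whose fibre is homotopy equivalent to $\U(n)/\U(n-e)$.  The fibre is simple and $2(n-e)$-connected.  Its homotopy groups $\pi_i$ form trivial local systems, because $\GL_e(\C)$ is connected.  Hence the obstructions to extending the homotopy over $T_e$ lie in the groups $H^i(T_e,T_{e+1};\pi_i)$ with $i>2(n-e)$.  If $\dim\Sigma_e\leq 2(n-e)$, they vanish by \eqref{e:vanishing}.  With Theorem \ref{t:algebraic}, this proves (1).

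In (2), the condition is clearly necessary.  Conversely, suppose that it holds.  Since $\pi_2(\GL_n(\C))=0$ and $\Sigma_n$ has the homotopy type of a complex of dimension at most $2$, the map $d\psi:\Sigma_n\to\GL_n(\C)$ is null-homotopic.  This starts the induction.  For $e<n$, we have $\dim\Sigma_e\leq 2\leq 2(n-e)$, so it continues as before.
\end{proof}


\section{Tame embeddings}  \label{s:tame}

\noindent
We return to an arbitrary closed analytic subvariety $X\subset\C^n$.  Mixing the components of two proper maps now destroys properness in general, so the maps $f_j$ of the previous section are not available.  Instead, we compare both embeddings with one auxiliary proper map.  We need this map to be in general position, which the following version of the construction of Bishop \cite{Bishop} and Narasimhan \cite{Narasimhan} allows.  We use the maximum norm on $\C^k$, and call a linear form on $\C^n$ \textit{small} if its norm is at most $1$.

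\begin{lemma}  \label{l:proper}
There are $v_1,\ldots,v_k\in\O(X)$ with the following property.  For any small linear forms $\lambda_1,\ldots,\lambda_k$, there is $v_{k+1}\in\O(X)$ such that
\[ (v_1+\lambda_1\iota,\ldots,v_{k+1}+\lambda_{k+1}\iota):X\to\C^{k+1} \]
is proper for every small linear form $\lambda_{k+1}$.
\end{lemma}

\begin{proof}
By Bishop's theorem \cite{Bishop}, there is a holomorphic map $y:X\to\C^k$ that is almost proper: all connected components of preimages of compact sets are compact.  Taking finite unions of components of the sets $\{\lvert y\rvert<r\}$, we obtain open sets $\Omega_1\Subset\Omega_2\Subset\cdots$ exhausting $X$ and radii $r_\nu\nearrow\infty$, with $\lvert y\rvert=r_\nu$ on $\partial\Omega_\nu$.  Let $R_\nu$ be the maximum of $\lvert\iota\rvert$ on $\overline\Omega_\nu$.

There is an entire function $\chi$ on $\C$ with $\lvert\chi\rvert\geq\nu+R_\nu$ on the circle of radius $r_\nu$ for every $\nu$.  Indeed, take $\chi(\zeta)=\sum(\zeta/\rho_\nu)^{N_\nu}$, with $r_{\nu-1}<\rho_\nu<r_\nu$ (where $r_0=0$) and $N_\nu$ increasing fast enough.  Put $v_i=\chi\circ y_i$.  For small $\lambda_i$, the map $v=(v_i+\lambda_i\iota)_{i\leq k}$ satisfies $\lvert v\rvert\geq\nu$ on $\partial\Omega_\nu$.

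Let $\Pi_\nu=\{\lvert v\rvert\leq\nu-1\}$.  The sets
\[ K_\nu=\Pi_\nu\cap\Omega_\nu, \qquad L_\nu=\Pi_\nu\cap(\Omega_{\nu+1}\setminus\Omega_\nu) \]
are compact and disjoint, and their union is open and closed in $\Pi_\nu$.  Hence the union is $\O(X)$-convex.  The $K_\nu$ exhaust $X$, and $K_\nu\cup L_\nu\subset K_{\nu+1}$.  By the Oka-Weil theorem, we can successively choose $u_\nu\in\O(X)$ with $\lvert u_\nu\rvert<2^{-\nu}$ on $K_\nu$ and $\lvert u_1+\cdots+u_\nu\rvert>\nu+1+R_{\nu+1}$ on $L_\nu$.  Let $v_{k+1}=\sum u_\nu$.  At each point of $\Omega_{\nu+1}\setminus\Omega_\nu$, either $\lvert v\rvert>\nu-1$, or $\lvert v_{k+1}+\lambda_{k+1}\iota\rvert>\nu$.
\end{proof}

\begin{theorem}  \label{t:tame}
Let $X$ be tame and let $n\geq 2k+2+s$.  A tame embedding $\psi:X\to\C^n$ is equivalent to $\iota$ if and only if it is unobstructed.
\end{theorem}

\begin{proof}
Let $\psi$ be unobstructed.  After applying automorphisms, we may assume that the first $k+1$ components of $\iota$ and of $\psi$ form finite maps $f$ and $f'$.  Take $A$ as in Lemma \ref{l:smooth}.  The first $k+1$ rows of $I$ and of $A$ are framings $B$ of $f$ and $B'$ of $f'$.  Clearly, $\iota$ is adapted to $(f,B)$, and $\psi$ is adapted to $(f',B')$.

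We construct a finite map $p=(v_i+\lambda_i\iota)_{i\leq k+1}$ as in Lemma \ref{l:proper}, choosing the small forms $\lambda_i$ one after another.  Let $C$ be the matrix with rows $dV_i+\lambda_i$, where $V_i$ is an entire extension of $v_i$.  By Lemma \ref{l:delta}, we can arrange that
\[ \delta(f,p)=\delta(f',p)=-1. \]
By Lemma \ref{l:rows}, since $n-(2k+1)>s$, we can arrange at the same time that $(B;C)$ and $(B';C)$ have rank $2k+2$ on $\Sigma$.  They are then framings of $(f,p)$ and $(f',p)$.

As $n-(2k+2)\geq s$, Corollary \ref{c:adapted} (1) gives embeddings $E$ and $E'$ adapted to $(f,p)$ and $(f',p)$ with these framings.  By Remark \ref{r:forget}, up to the order of the components, both $\iota$ and $E$ are adapted to $(f,B)$, both $E$ and $E'$ to $(p,C)$, and both $E'$ and $\psi$ to $(f',B')$.  Since $n-(k+1)>k$, Corollary \ref{c:adapted} (2) shows that all four embeddings are equivalent.
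\end{proof}

\begin{corollary}  \label{c:manifolds}
Let $n\geq 2k+2$.  A Stein manifold of dimension $k\geq 1$ has a tame embedding into $\C^n$, and any two such embeddings differ by a holomorphic automorphism of $\C^n$.
\end{corollary}

\begin{proof}
View the manifold as a closed submanifold of some affine space.  Lemma \ref{l:proper} gives a proper map to $\C^{k+1}$.  By Lemma \ref{l:delta}, adding $n-k-1\geq k+1$ suitable linear forms makes it an embedding.  Uniqueness is Theorem \ref{t:tame} with $\Sigma=\varnothing$.
\end{proof}


\end{document}
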